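# A short proof of the p-adic discreteness of postcritically finite maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetto and Ih proved that a stable one-parameter family of rational maps over $\mathbb C_p$ has only finitely many postcritically finite parameters in each smaller disk, unless it consists of flexible Lattès maps or lies in one conjugacy class. We give a short proof of the full theorem. An elementary estimate for a single map bounds the sizes of the critical orbits at all postcritically finite parameters at once. Thurston rigidity, which the original proof also uses, then reduces the theorem to the pigeonhole principle and the closedness of two algebraic loci.

## 1. Introduction

Fix a prime $p$ and normalize $|p|=1/p$. Write $D(a,r)$ and $\overline D(a,r)$ for open and closed disks in $\mathbb C_p$, and put $\mathbb D=D(0,1)$. A *rational open disk* in $\mathbb P^1(\mathbb C_p)$ is a Möbius image of $\mathbb D$. A function on a disk is *analytic* if it is given by a convergent power series, and *meromorphic* if it is a quotient of two such functions.

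Orbits are forward orbits, and $f^n$ is the $n$-th iterate of $f$. A rational map is *postcritically finite* (PCF) if every critical point has finite orbit. It is a *flexible Lattès map* if it is conjugate to a map $f$ with $f\circ x=x\circ\psi$, where

$$E:\ y^2=x(x-1)(x-\lambda),\qquad \psi(P)=[m]P+T,$$

for some $\lambda\ne0,1$, integer $m\ge2$ and point $T\in E[2]$.

**Theorem** (Benedetto–Ih [BI, Theorem 1.1]). *Let $S>0$. Let $f_c(z)$ be a rational function of $z$ whose coefficients are meromorphic in $c\in D(0,S)$, and suppose that $f_c$ has degree $d\ge2$ for every $c$. Suppose that its critical points, with multiplicity, are $\alpha_1(c),\dots,\alpha_{2d-2}(c)$, where each $\alpha_i$ is meromorphic or identically $\infty$.*

*Suppose that for each $i$ there are integers $N_i>M_i\ge0$ and rational open disks $U_{i,0},\dots,U_{i,N_i}$ such that, for all $c\in D(0,S)$,*

$$\alpha_i(c)\in U_{i,0},\qquad f_c(U_{i,j})\subseteq U_{i,j+1}\quad(0\le j<N_i),\qquad U_{i,N_i}\subseteq U_{i,M_i}.$$

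*Then at least one of the following holds.*

- **(a)** *For every $0<s<S$, only finitely many $c\in\overline D(0,s)$ give a PCF map $f_c$.*
- **(b)** *For every $c\in D(0,S)$, the map $f_c$ is a flexible Lattès map.*
- **(c)** *For all $b,c\in D(0,S)$, the maps $f_b$ and $f_c$ are conjugate.*

### Previous work

The only earlier proof I know is that of [BI]. It follows each critical point through the family using two-variable power series, and distinguishes attracting from indifferent return maps.

- In the attracting case, it constructs an analytically varying fixed point and treats separately the parameters near and far from those where the local degree at that point jumps. The former need a variant of the theorem of Benedetto, Ingram, Jones and Levy [BIJL] that a sufficiently small nonzero multiplier forces an infinite critical orbit. Rivera-Letelier [RL2] has since sharpened the criteria of [BIJL].
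- In the indifferent case, it uses Rivera-Letelier's iterative logarithm [RL1], with a parameter.
- To obtain (b) or (c) at *every* parameter, it combines Thurston rigidity with two degeneration arguments over $\mathbb C_p((c))$. These use Berkovich dynamics, multiplicative reduction of elliptic curves, and Milnor's characterization of Lattès maps. The maps $z^{\pm d}$ need a further argument.

### What is new

The contribution is the proof, which makes two changes.

1. **The dynamical estimates concern one map at a time.** If a PCF map of degree $\delta$ sends $\mathbb D$ into itself, then a fixed point in $\mathbb D$ is at distance at least $\delta^{-2}$ from its other preimages (Lemma 1). The proof is a single norm computation for $g/g'$. There is no hypothesis on the multiplier or the local degree, so the parameter disk need not be subdivided. Together with a telescoping sum, this gives explicit bounds for finite orbits (Lemma 2).

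2. **The degeneration arguments are replaced by Zariski closedness.** Conjugacy classes are closed by a dimension count. The flexible Lattès locus is closed because it is the solvability locus of a linear system in five unknowns (Lemmas 3 and 4).

No result of [BI], [RL1] or [RL2] is used, nor any $p$-adic result of [BIJL]. Berkovich spaces, iterative logarithms and two-variable power series do not appear in the proof.

Several ideas are borrowed. The attracting/indifferent dichotomy is as in [BI]. The idea of trapping a critical value in a punctured disk, and inequality (3) below, appear in [BIJL] and [BI]. The telescoping estimate is a standard way to bound $p$-adic periods; compare [MS] and [RL1]. Lemma 3 is known from Silverman's construction of the moduli space [Si]. The equation $f^*\theta=d\,\theta$ behind Lemma 4 is familiar from the proof of Thurston's theorem [DH].

## 2. Tools

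We use the following basic facts about power series; see [Be, Chapter 3]. Let $F=\sum a_nz^n$ be analytic on $D(0,R)$, and let $0<\rho<R$.

- The norm $\|F\|_\rho=\max_n|a_n|\rho^n$ is multiplicative and equals the supremum of $|F|$ on $\overline D(0,\rho)$.
- If $F\ne0$, the largest $k$ with $|a_k|\rho^k=\|F\|_\rho$ is the number of zeros of $F$ in $\overline D(0,\rho)$, with multiplicity. In particular, this number is finite.
- A meromorphic function with no poles in a disk is analytic there.

Estimating term by term gives

$$|F(z)-F(w)|\le \frac{\|F\|_\rho}{\rho}\,|z-w|\qquad\text{for } z,w\in\overline D(0,\rho). \tag{1}$$

If $|F|\le1$ on $D(0,R)$, letting $\rho\to R$ gives

$$|a_n|R^n\le1\qquad\text{and}\qquad |F(z)-F(0)|\le |z|/R. \tag{2}$$

As in [BI], the one deep input is the following.

**Thurston rigidity.** *Fix $d\ge2$ and $n\ge1$. Apart from flexible Lattès maps, there are only finitely many conjugacy classes of rational maps of degree $d$ in which every critical orbit has at most $n$ points.*

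Thurston's theorem is proved in [DH]. For this standard form, see [BBLPP, Corollary 3.7] and [BIJL, §1 and Theorem 2.2]. It is stated there over $\mathbb C$, and it holds over $\mathbb C_p$ because the two fields are abstractly isomorphic. It gives no control as $n$ grows, so our main task is to bound $n$.

## 3. Finite orbits in an invariant disk

Throughout this section, $g$ is a PCF rational map of degree $\delta\ge2$ with $g(\mathbb D)\subseteq\mathbb D$. By (2), on $\mathbb D$ we have $g=\sum a_jz^j$ with all $|a_j|\le1$.

**Lemma 1.** *If $g(0)=0$, then $g$ has no zero $y$ with $0<|y|<\delta^{-2}$.*

*Proof.* Suppose that $g$ has a zero in $\mathbb D\setminus\{0\}$, and let $y$ be one of least absolute value $r$. We show that $r\ge\delta^{-2}$.

Write $g=z(z-y)v$. For $r<\rho<1$ we have $\|v\|_\rho\le\rho^{-2}$. Letting $\rho\to1$ shows that $|v|\le1$ on $\mathbb D$, so

$$|g(z)|\le|z|\,|z-y|\qquad\text{for } z\in\mathbb D.$$

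If $0<|z|<r$, it follows that $0<|g(z)|<|z|$, so $z$ has infinite orbit. If $|z|<\sqrt r$, it follows that $|g(z)|<r$. Since $g$ is PCF, every critical point in $D(0,\sqrt r)$ must therefore be a zero of $g$.

At a zero of $g$ of order $\ell$, the function $g/g'$ has a simple zero with derivative $1/\ell$, and $|1/\ell|\ge1$. Hence

$$g/g'=z(z-y)\,u,$$

where $u$ has no poles in $D(0,\sqrt r)$ and $|u(0)|\ge1/r$.

Take $r<\rho<\sqrt r$, and let $k$ be the number of zeros of $g$ in $\overline D(0,\rho)$, with multiplicity. Then $1\le k\le\delta$, so $|k|\ge1/\delta$ and

$$\rho\,\|g'\|_\rho\ \ge\ |ka_k|\rho^k\ \ge\ \|g\|_\rho/\delta. \tag{3}$$

Therefore

$$\|g\|_\rho=\rho^2\,\|u\|_\rho\,\|g'\|_\rho\ \ge\ \frac{\rho}{r\delta}\,\|g\|_\rho .$$

Thus $\rho\le r\delta$. Letting $\rho\to\sqrt r$ gives $r\ge\delta^{-2}$. ∎

**Lemma 2.** *Let $p^{-2}\le t<1$, and suppose that $|g(0)|\le t$. Let $x\in\overline D(0,t)$ have a finite orbit, with exactly $n$ points.*

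- **(i)** *If $|g'(0)|\le t$, then $t^{n-1}\ge\delta^{-2}$.*
- **(ii)** *If $|g'(0)-1|\le t$, then $n=p^k$ for some $k\ge0$ with $t^k\ge p^{-2}$.*

*In both cases, $n$ is bounded in terms of $p$, $\delta$ and $t$ alone.*

*Proof.* We may assume that $n\ge2$.

(i) Since $|a_0|,|a_1|\le t$ and all $|a_j|\le1$, the map $g$ sends $\overline D(0,t)$ into itself and is $t$-Lipschitz there. So the points $x_j=g^j(x)$ satisfy $|x_{j+1}-x_j|\le t^{j+1}$. The finite orbit therefore ends at a fixed point $\beta=x_{n-1}$. Lemma 1, applied to $g(z+\beta)-\beta$, gives

$$\delta^{-2}\le|x_{n-2}-\beta|\le t^{n-1}.$$

(ii) Put $\rho=\sqrt t$, so that $|p|\le\rho<1$, and let $V=\overline D(0,\rho)$. The coefficient bounds give $\|g-\mathrm{id}\|_\rho\le\rho^2$. So $g$ sends $V$ into itself and moves each point of $V$ by at most $\rho^2$. The same then holds for every iterate $h$ of $g$. Write

$$u=h-\mathrm{id},\qquad \tau(h)=\|u\|_\rho/\rho\le\rho.$$

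By (1), $u$ is $\tau(h)$-Lipschitz on $V$. Hence $h$ preserves distances on $V$, and $|h^j(z)-z|\le|u(z)|$ for all $j\ge0$. Since $h^q(z)-z=\sum_{j=0}^{q-1}u(h^j(z))$, we obtain

$$|h^q(z)-z-q\,u(z)|\le\tau(h)\,|u(z)|\qquad\text{for } z\in V,\ q\ge1. \tag{4}$$

Taking $q=p$ gives $\tau(h^p)\le\rho\,\tau(h)$. By induction, $\tau(g^{p^{k-1}})\le\rho^k$ for all $k\ge1$.

As $g$ is injective on $V$, the point $x$ is periodic, of exact period $n$. Let $q$ be a prime dividing $n$, and apply (4) with $h=g^{n/q}$ and $z=x$. Here $h^q(x)=x$ and $u(x)\ne0$, so

$$|q|\le\tau(g^{n/q})<1.$$

Thus $q=p$, and $n=p^k$ for some $k\ge1$. The same inequality now gives $1/p\le\rho^k$, that is, $t^k\ge p^{-2}$. ∎

## 4. Two closedness statements

Let $\mathrm{Rat}_d\subset\mathbb P^{2d+1}$ be the variety of rational maps $A/B$ of degree $d\ge2$, with the coefficients of $A$ and $B$ as homogeneous coordinates. The statements in this section are purely algebraic, so we may prove them over $\mathbb C\cong\mathbb C_p$.

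**Lemma 3.** *Every conjugacy class is Zariski closed in $\mathrm{Rat}_d$.*

*Proof.* A Möbius map commuting with $f$ permutes the finite set of points that are critical or fixed. This set has at least three elements. Indeed, $f$ has at least two distinct critical points, and two critical points cannot account for all $d+1\ge3$ fixed points, because a critical fixed point has fixed-point multiplicity one.

So all stabilizers in $\mathrm{PGL}_2$ are finite, and all conjugacy classes have dimension $3$. The boundary of an orbit of an algebraic group is a union of orbits of smaller dimension [Bo, I.1.8]. Here it must therefore be empty. ∎

**Lemma 4.** *A map $f\in\mathrm{Rat}_d$ is a flexible Lattès map if and only if some nonzero polynomial $Q$ of degree at most $4$ satisfies*

$$Q(z)\,f'(z)^2=d\cdot Q(f(z)). \tag{5}$$

*Consequently, the flexible Lattès maps form a Zariski closed subset of $\mathrm{Rat}_d$.*

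*Proof.* Equation (5) says that $f^*\theta=d\cdot\theta$, where $\theta=\mathrm dz^2/Q(z)$. The quadratic differentials of this form are exactly those with no zeros on $\mathbb P^1$, and they have four poles, counted with multiplicity. So the condition is invariant under conjugation.

Suppose that $f\circ x=x\circ\psi$ as in the definition of a flexible Lattès map. Take $Q=z(z-1)(z-\lambda)$ and $\omega=\mathrm dx/y$. Then $x^*\theta=\omega^2$, $\psi^*\omega=m\omega$ and $d=m^2$. This gives (5).

Conversely, assume (5). We first show that the poles of $\theta$ are simple. Let $\mu(z)\ge0$ be the pole order of $\theta$ at $z$, and let $e(z)$ be the local degree of $f$. Comparing orders in $f^*\theta=d\cdot\theta$ gives

$$\mu(z)-2=e(z)\bigl(\mu(f(z))-2\bigr).$$

So the set $\Sigma$ of multiple poles, which has at most two points, satisfies $f^{-1}(\Sigma)=\Sigma$. In particular, $f$ permutes $\Sigma$.

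If $\Sigma\ne\emptyset$, conjugate so that $\infty\in\Sigma$. Then $F=f\circ f$ is a polynomial of degree $\delta=d^2$, and

$$Q\cdot(F')^2=\delta\cdot(Q\circ F).$$

Comparing degrees gives $\deg Q=2$. Comparing leading coefficients then gives $\delta^2=\delta$, a contradiction.

Thus $\theta$ has four simple poles. After conjugating $f$ and scaling $Q$, we may assume that $Q=z(z-1)(z-\lambda)$ with $\lambda\ne0,1$. Put $m=\sqrt d>1$. By (5), the formula

$$\psi(x,y)=\bigl(f(x),\ yf'(x)/m\bigr)$$

defines a morphism from $E:y^2=Q(x)$ to itself, with $x\circ\psi=f\circ x$ and $\psi^*\omega=m\omega$.

Writing $E=\mathbb C/\Lambda$, we therefore have $\psi(w)=mw+T$ and $m\Lambda\subseteq\Lambda$. Since $m$ is real, applying this inclusion to a basis vector of $\Lambda$ shows that $m$ is an integer. Since $\psi$ commutes with $(x,y)\mapsto(x,-y)$, we have $2T=0$ in $E$. So $f$ is a flexible Lattès map.

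Finally, for $f=A/B$, equation (5) reads

$$Q\cdot(A'B-AB')^2=d\cdot B^4\,Q(A/B).$$

This is a homogeneous linear system in the five coefficients of $Q$. The entries of its matrix are quartic forms in the coefficients of $A$ and $B$. It has a nonzero solution exactly when all $5\times5$ minors vanish, which is a closed condition. ∎

## 5. Proof of the theorem

A nonzero meromorphic function on $D(0,S)$ has finitely many zeros and poles in each smaller disk $D(0,S')$. On such a disk we can therefore scale the homogeneous coordinates of $f_c\in\mathrm{Rat}_d$ so that they are analytic in $c$ with no common zero. The same applies to each $\alpha_i(c)\in\mathbb P^1$.

It suffices to prove the theorem on these smaller disks. Indeed, if (a) fails for $S$, it fails for all $S'$ close to $S$. Then one of (b) and (c) holds for a sequence $S'\to S$, and hence for $S$. So we assume that such coordinates exist on $D(0,S)$.

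**Step 1.** *For each $0<s<S$ there is an $n$ such that, whenever $|c|\le s$ and $f_c$ is PCF, every critical orbit of $f_c$ has at most $n$ points.*

It is enough to treat one index $i$, which we drop from the notation. Conjugating the family by a fixed Möbius map, assume that $U_M=\mathbb D$. Then $f_c^{N-M}$ sends $\mathbb D$ into itself for every $c$.

Put $G=f_0^{N-M}$. Its Taylor coefficients at $0$ have absolute value at most $1$, so $G'$ is constant on $\mathbb D$ modulo the maximal ideal. By the chain rule, $(G^e)'(0)$ and $G'(0)^e$ have the same residue for every $e\ge1$. Each element of the residue field $\overline{\mathbb F}_p$ is zero or a root of unity. So we can choose $e\ge1$ and $\varepsilon\in\{0,1\}$ with

$$|(G^e)'(0)-\varepsilon|<1.$$

Put $L=e(N-M)$ and $g_c=f_c^L$, and consider the three functions of $c$

$$x(c)=f_c^M(\alpha(c)),\qquad g_c(0),\qquad g_c'(0)-\varepsilon .$$

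Composing homogeneous coordinates shows that they are meromorphic. Since $x(c)\in\mathbb D$ and $g_c(\mathbb D)\subseteq\mathbb D$, they are bounded by $1$, and hence analytic. At $c=0$, all three have absolute value less than $1$. By (2), all three are bounded on $\overline D(0,s)$ by

$$t=\max\bigl\{\,|x(0)|,\ |g_0(0)|,\ |g_0'(0)-\varepsilon|,\ s/S,\ p^{-2}\,\bigr\}<1 .$$

Now suppose that $|c|\le s$ and $f_c$ is PCF. Then $g_c$ is PCF of degree $d^L$, and $x(c)$ has a finite orbit under $g_c$. By Lemma 2, this orbit has at most $K$ points, where $K$ depends only on $p$, $d^L$ and $t$. So the orbit of $\alpha(c)$ under $f_c$ has at most $M+LK$ points. This bound is independent of $c$, which proves Step 1.

**Step 2.** Suppose that (a) fails, so that some $\overline D(0,s)$ with $s<S$ contains infinitely many PCF parameters. By Step 1 and Thurston rigidity, the corresponding maps lie in the union of the flexible Lattès locus and finitely many conjugacy classes. One of these finitely many sets, say $Z$, therefore contains $f_c$ for infinitely many $c\in\overline D(0,s)$.

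Let $H$ be any homogeneous polynomial vanishing on $Z$. The analytic function $c\mapsto H(f_c)$ has infinitely many zeros in $\overline D(0,s)$, so it vanishes on all of $D(0,S)$. By Lemmas 3 and 4, $Z$ is Zariski closed in $\mathrm{Rat}_d$. Hence $f_c\in Z$ for every $c\in D(0,S)$.

If $Z$ is the flexible Lattès locus, this is (b). If $Z$ is a conjugacy class, it is (c). ∎

## 6. Two remarks

**Equality in Lemma 1.** For $p=2$, the map $g(z)=z^2+4z$ sends $\mathbb D$ into itself and is PCF, with critical orbit $-2\mapsto-4\mapsto0\mapsto0$. Its zero $-4$ has absolute value exactly $\delta^{-2}=1/4$.

**Several parameters.** The bound in Step 1 depends only on $p$, the map $f_0$ with its marked critical points, the disks $U_{i,j}$ with their indices $M_i,N_i$, and the ratio $s/S$. Consider a family over a polydisk $D(0,S)^k$ that satisfies the same hypotheses, with $f_c$ and each $\alpha_i$ given by analytic homogeneous coordinates without common zeros. Step 1 gives the same bound on every line through the origin. By Thurston rigidity, for each $s<S$ the PCF maps over $\overline D(0,s)^k$ that are not flexible Lattès maps fall into finitely many conjugacy classes.
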